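\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\title{\bf A q-DIFFERENCE EQUATION FOR THE BEREZIN PRODUCT IN THE QUANTUM DISC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\maketitle

\section{Introduction}

Berezin's method \cite{B} deforms the product of functions in the unit disc by
treating them as symbols of operators in weighted Bergman spaces (see also
\cite{CGR}). Klimek and Lesniewski \cite{KL} found q-analogues of these spaces.
Shklyarov, Sinel'shchikov, and Vaksman then computed all the coefficients of the
resulting $*$-product in the quantum disc \cite[theorem 3.1]{SSV}.

Their proof rests on an expansion of the q-Berezin transform established in
\cite{SSV5}. That expansion is first obtained for one function by means of
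q-spherical functions. It is carried over to all finite functions by
$U_q\mathfrak{sl}_2$-invariance, and to bounded functions by trace class
estimates. Finally, the analytic definitions of the symbols are matched with the
algebraic ones. The treatments in \cite[section 2.6]{V} and, for the quantum
ball, in \cite{SZ} also depend on quantum group symmetry and harmonic analysis.
The announcement \cite{SSV0} mentions another possible route, by iterating a
commutation relation, but does not carry it out.

The purpose of this note is to prove the theorem directly from the definitions.
We compare the Berezin products at the parameter values $t$ and $q^2t$. They are
related by a first order q-difference equation, which amounts to the partial
fraction decomposition of a rational function with two poles. In terms of Taylor
coefficients, this equation is the three-term recurrence for the polynomials in
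the theorem. No result of the works cited is needed in the proof.

The equation is modelled on the classical relation
\begin{equation}\label{classical}
\Delta B_n=(n+1)(n+2)(B_n-B_{n+1})
\end{equation}
between the weighted Berezin transforms $B_n$ and the invariant Laplacian
$\Delta$ in the ordinary disc; see Ahern, Flores, and Rudin \cite{AFR}, and also
\cite[section 1.1]{S}.

\section{Covariant symbols and kernels}

We work over ${\mathbb C}$, fix $q\in(0,1)$, and abbreviate
$$Q=q^2,\qquad (a)_n=(1-a)(1-aQ)\cdots(1-aQ^{n-1}),\qquad (a)_0=1.$$

The setting is that of \cite{SSV}. The algebra ${\rm Pol}({\mathbb C})_q$ is
generated by $z,z^*$ subject to $z^*z=Qzz^*+1-Q$, and has the basis
$\{z^jz^{*k}\}_{j,k\ge0}$. It is contained in the space $D({\mathbb U})_q'$ of
all formal series $\sum f_{jk}z^jz^{*k}$, where convergence is understood
coefficientwise. We identify the vector space $D({\mathbb U})_q'$ with the space
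${\mathbb C}[[u,v]]$ of series in two commuting variables via
$z^jz^{*k}\mapsto u^jv^k$.

For $t\in[0,1)$, let $H_t$ be the completion of ${\mathbb C}[z]$ in the scalar
product
$$(z^a,z^b)=\delta_{ab}h_a(t),\qquad h_n(t)=\frac{(Q)_n}{(Qt)_n}.$$
(In \cite{SSV}, $t=q^{4\alpha}$ with $\alpha>0$; we also admit $t=0$.) Since
$h_{n+1}\le h_n$, multiplication by $z$ extends to a bounded operator
$\widehat z$ in $H_t$. Put $e_n=z^n/h_n(t)$ for $n\ge0$ and $e_n=0$ for $n<0$.
Then $\widehat z^*e_n=e_{n-1}$.

A series $f=\sum f_{jk}z^jz^{*k}$ is a {\sl covariant symbol} of a bounded
operator $T$ in $H_t$ if $T=\sum f_{jk}\widehat z^j\widehat z^{*k}$ in the sense
of matrix elements, that is,
\begin{equation}\label{symbol}
(Te_b,e_a)=\sum_{j,k\ge0}f_{jk}\,(e_{b-k},e_{a-j}),\qquad a,b\ge0.
\end{equation}
These sums are finite. As in the classical theory \cite{B}, the symbol is the
kernel of $T$ divided by the reproducing kernel
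$$K_t=\sum_{n=0}^\infty\frac{(uv)^n}{h_n(t)}.$$

\begin{proposition}\label{kernel}
Each bounded operator $T$ in $H_t$ has exactly one covariant symbol $f$. It is
determined by the following equality in ${\mathbb C}[[u,v]]$:
$$K_t\,f=\sum_{a,b\ge0}(Te_b,e_a)\,u^av^b.$$
\end{proposition}

{\bf Proof.} The right side of (\ref{symbol}) is the coefficient of $u^av^b$ in
$K_tf$, and $K_t$ is invertible because its constant term is 1.
\hfill$\blacksquare$

\medskip

For a polynomial $f=\sum f_{jk}z^jz^{*k}$ put
$\widehat f=\sum f_{jk}\widehat z^j\widehat z^{*k}$. The {\sl Berezin product}
is the linear map
$$m_t:{\rm Pol}({\mathbb C})_q^{\otimes2}\to D({\mathbb U})_q'$$
which takes $f_1\otimes f_2$ to the covariant symbol of
$\widehat f_1\widehat f_2$. At $t=0$ one has $\widehat z^*z^n=(1-Q^n)z^{n-1}$,
whence $\widehat z^*\widehat z=Q\widehat z\widehat z^*+1-Q$. In this case
$f\mapsto\widehat f$ is a homomorphism, and so
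$$m_0(f_1\otimes f_2)=f_1\cdot f_2$$
is the multiplication in ${\rm Pol}({\mathbb C})_q$.

For any $t$, the operator
$T=\widehat z^i\widehat z^{*j}\widehat z^k\widehat z^{*l}$ has
$(Te_b,e_a)=(z^ke_{b-l},z^je_{a-i})$. Thus proposition \ref{kernel} gives
\begin{equation}\label{F}
\begin{gathered}
K_t\,m_t(z^iz^{*j}\otimes z^kz^{*l})=u^iv^lF_{jk}(t),\\
F_{jk}(t)=\sum_{\substack{a,b\ge0\\ a+j=b+k}}
\frac{h_{a+j}(t)}{h_a(t)h_b(t)}\,u^av^b.
\end{gathered}
\end{equation}
The coefficients $1/h_n(t)$ of $K_t$ are polynomials in $t$, and hence so are
those of $K_t^{-1}$. It follows that {\sl every coefficient of
$m_t(f_1\otimes f_2)$ is a rational function of $t$ without poles in the disc
$|t|<Q^{-1}$.}

\section{\boldmath The formula for the $*$-product}

The differential calculus in the quantum disc is given by the Leibniz rule and
the relations
$$z\,dz=Q^{-1}dz\,z,\quad z^*dz=Q\,dz\,z^*,\quad
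z\,dz^*=Q^{-1}dz^*z,\quad z^*dz^*=Q\,dz^*z^*.$$
The derivative $\partial^{(l)}f/\partial z$ is the coefficient of $dz$ in $df$
when all differentials are moved to the left. The derivative
$\partial^{(r)}f/\partial z^*$ is the coefficient of $dz^*$ when they are moved
to the right. With $[n]=1+Q^{-1}+\ldots+Q^{-(n-1)}$ and $[0]=0$, this means
\begin{equation}\label{der}
\frac{\partial^{(r)}(z^iz^{*j})}{\partial z^*}=[j]\,z^iz^{*(j-1)},\qquad
\frac{\partial^{(l)}(z^kz^{*l})}{\partial z}=[k]\,z^{k-1}z^{*l}.
\end{equation}
The theorem involves the linear operator
$$\widetilde\square(f_1\otimes f_2)=
Q^{-1}\left(\frac{\partial^{(r)}f_1}{\partial z^*}\otimes1\right)
\bigl(1-(1+Q^{-1})z^*\otimes z+Q^{-1}z^{*2}\otimes z^2\bigr)
\left(1\otimes\frac{\partial^{(l)}f_2}{\partial z}\right)$$
in ${\rm Pol}({\mathbb C})_q^{\otimes2}$ and the polynomials
\begin{equation}\label{pk}
p_k(x)=\sum_{j=0}^k\frac{(Q^{-k})_j}{(Q)_j^2}\,Q^j
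\prod_{i=0}^{j-1}\bigl(1-Q^i((1-Q)^2x+1+Q)+Q^{2i+1}\bigr).
\end{equation}

\begin{theorem}[Shklyarov, Sinel'shchikov, Vaksman]\label{main}
Let $f_1,f_2\in{\rm Pol}({\mathbb C})_q$. As $t\to0$, the Berezin product
$m_t(f_1\otimes f_2)$ has in $D({\mathbb U})_q'$ the asymptotic expansion
\begin{equation}\label{star}
f_1*f_2=f_1\cdot f_2+\sum_{k=1}^\infty C_k(f_1,f_2)\,t^k
\in{\rm Pol}({\mathbb C})_q[[t]],
\end{equation}
where
$$C_k(f_1,f_2)=m_0\Bigl(\bigl(p_k(\widetilde\square)-
p_{k-1}(\widetilde\square)\bigr)(f_1\otimes f_2)\Bigr).$$
Moreover, the series converges to $m_t(f_1\otimes f_2)$ for every $t\in[0,1)$.
\end{theorem}

This is \cite[theorem 3.1]{SSV}, together with a convergence statement which
corresponds to \cite[proposition 5.5]{SSV5}. The proof occupies the next two
sections.

\section{A q-difference equation}

Set $L=(1-Q)^2\,\widetilde\square$. Our q-analogue of (\ref{classical}) is

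\begin{proposition}\label{diff}
For all $t\in(0,1)$,
\begin{equation}\label{eq}
(1-t)(1-Qt)\,(m_t-m_{Qt})=t\,m_tL.
\end{equation}
\end{proposition}

{\bf Proof.} Fix $i,l$. We evaluate both sides on
$w_{jk}=z^iz^{*j}\otimes z^kz^{*l}$. If $j=0$ or $k=0$, both sides vanish, since
$Lw_{jk}=0$ and $m_t(w_{jk})=z^{i+k}z^{*(j+l)}$ does not depend on $t$. So let
$j,k\ge1$. By (\ref{der}),
\begin{equation}\label{L}
Lw_{jk}=(1-Q^{-j})(1-Q^{-k})
\bigl(Qw_{j-1,k-1}-(1+Q)w_{jk}+w_{j+1,k+1}\bigr).
\end{equation}

Put $s=Qt$ and agree that $1/h_{-1}=0$. The definition of $h_n$ gives
\begin{equation}\label{ratios}
\frac{h_n(t)}{h_n(s)}=\frac{1-sQ^n}{1-s},\qquad
\frac{h_n(t)}{h_{n-1}(s)}=\frac{1-Q^n}{1-s},\qquad n\ge0.
\end{equation}
Hence $1/h_n(t)=1/h_n(s)-s/h_{n-1}(s)$, that is, $K_t=(1-suv)K_s$. After
multiplication by $K_t$, formulae (\ref{F}) and (\ref{L}) turn the required
equality into
\begin{multline*}
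F_{jk}(t)-F_{jk}(s)+suv\,F_{jk}(s)\\
=\frac{t(1-Q^{-j})(1-Q^{-k})}{(1-t)(1-s)}
\bigl(QF_{j-1,k-1}(t)-(1+Q)F_{jk}(t)+F_{j+1,k+1}(t)\bigr).
\end{multline*}

Only monomials $u^av^b$ with $a+j=b+k$ occur here. Fix one of them and write
$$n=a+j=b+k\ge1,\qquad A=Q^a,\quad B=Q^b,\quad N=Q^n.$$
Take its coefficient on each side and divide by $h_n(t)/(h_a(t)h_b(t))$. By
(\ref{ratios}), the left side yields
\begin{equation}\label{left}
1-\frac{(1-sA)(1-sB)}{(1-s)(1-sN)}+\frac{s(1-A)(1-B)}{(1-s)(1-N)}.
\end{equation}
On the right side, the last bracket yields
\begin{align*}
Q\left(\frac{h_{n-1}(t)}{h_n(t)}-1\right)
+\left(\frac{h_{n+1}(t)}{h_n(t)}-1\right)
&=\frac{QN(1-t)}{1-N}-\frac{QN(1-t)}{1-sN}\\
&=\frac{QN^2(1-t)(1-s)}{(1-N)(1-sN)}.
\end{align*}
Since $Q^{-j}=A/N$ and $Q^{-k}=B/N$, the whole right side yields
\begin{equation}\label{right}
\frac{s(N-A)(N-B)}{(1-N)(1-sN)}.
\end{equation}
Now (\ref{left}) is the partial fraction decomposition of (\ref{right}) as a
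function of $N$: both tend to 1 at infinity, and they have the same residues at
$N=1$ and at $N=1/s$. \hfill$\blacksquare$

\section{A three-term recurrence}

H.~T.~Koelink observed that the $p_k$ are renormalized Al-Salam -- Chihara
polynomials (see \cite[section 3]{SSV}). The next lemma is the standard
recurrence for that family \cite[(3.8.4)]{KS}. We include its verification.

\begin{lemma}\label{rec}
Let $y=(1-Q)^2x$ and $p_{-1}=0$. Then for all $k\ge0$
$$y\,p_k=(1-Q^{k+1})(p_{k+1}-p_k)-Q(1-Q^k)(p_k-p_{k-1}).$$
\end{lemma}

{\bf Proof.} Put $X=Q^{-k}$. As $(X)_j=0$ for $j>k$, formula (\ref{pk}) reads
$$p_k=\sum_{j\ge0}(X)_j\,\rho_j,\qquad
\rho_j=\frac{Q^j}{(Q)_j^2}\prod_{i=0}^{j-1}
\bigl((1-Q^i)(1-Q^{i+1})-Q^iy\bigr).$$
Let $r_k=(1-Q^k)(p_k-p_{k-1})$. Since
$(X)_j-(QX)_j=-X(1-Q^j)(QX)_{j-1}$ for $j\ge1$, we have
$$r_k=\sum_{j\ge1}(1-Q^j)(X)_j\,\rho_j$$
(for $k=0$ both sides vanish). The definition of $\rho_j$ shows that
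$$y\rho_j=Q^{-j}(1-Q^j)(1-Q^{j+1})\rho_j-Q^{-j-1}(1-Q^{j+1})^2\rho_{j+1}.$$
Therefore
\begin{align*}
y\,p_k&=\sum_{j\ge1}(1-Q^j)(X)_{j-1}\,Q^{-j}
\bigl((1-Q^{j+1})(1-XQ^{j-1})-(1-Q^j)\bigr)\rho_j\\
&=\sum_{j\ge1}(1-Q^j)(X)_{j-1}
\bigl((1-XQ^{-1})-Q(1-XQ^{j-1})\bigr)\rho_j,
\end{align*}
and this is $r_{k+1}-Qr_k$. \hfill$\blacksquare$

\medskip

{\bf Proof of theorem \ref{main}.} By the last statement of section 2, there is
a Taylor expansion
$$M(t):=\frac{m_t}{1-t}=\sum_{k=0}^\infty M_kt^k$$
with linear maps
$M_k:{\rm Pol}({\mathbb C})_q^{\otimes2}\to D({\mathbb U})_q'$ and $M_0=m_0$. On
each tensor it converges coefficientwise for $|t|<1$. Equation (\ref{eq})
becomes
$$t\,M(t)L=(1-t)(1-Qt)M(t)-(1-Qt)^2M(Qt).$$
Comparing the coefficients of $t^{k+1}$, with $M_{-1}=0$, we get
$$M_kL=(1-Q^{k+1})(M_{k+1}-M_k)-Q(1-Q^k)(M_k-M_{k-1}),\qquad k\ge0.$$
Since $Q^{k+1}\ne1$, this recurrence determines all the $M_k$ from $M_0$. By
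lemma \ref{rec}, the maps $m_0\,p_k(\widetilde\square)$ satisfy the same
recurrence, and $p_0=1$. Hence $M_k=m_0\,p_k(\widetilde\square)$, and
$$m_t=(1-t)\sum_{k=0}^\infty m_0\,p_k(\widetilde\square)\,t^k
=m_0+\sum_{k=1}^\infty m_0\bigl(p_k(\widetilde\square)-
p_{k-1}(\widetilde\square)\bigr)t^k.$$
Thus (\ref{star}) is, coefficient by coefficient, the convergent Taylor series
of $m_t(f_1\otimes f_2)$. In particular, every coefficient of the remainder
after the term with $t^n$ is $O(t^{n+1})$ as $t\to0$, which is the asserted
asymptotic expansion. \hfill$\blacksquare$

\section{Concluding notes}

The argument of section 5 can be reversed, so equation (\ref{eq}) is also a
consequence of the theorem of \cite{SSV}. The contribution of this note is its
independent verification from the norms $h_n(t)$. That verification takes the
place of the invariant integral, the Toeplitz operators with finite and bounded
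symbols, the spherical functions, and the action of $U_q\mathfrak{sl}_2$.

We have used that the holomorphic polynomials in the quantum disc commute, which
makes $K_t$ an ordinary power series. This fails in the quantum ball, and we
make no claim about the higher dimensional results of \cite{SZ}.

\end{document}
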